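# A short proof of the similarity between Multibrot and Julia sets of correspondences at Misiurewicz points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siqueira proved that, for the correspondences $z^{p/q}+c$, the Multibrot set and the Julia set are asymptotically similar about every Misiurewicz point at which a transversality condition holds. We give a short proof that uses only textbook complex analysis. It includes the two facts that the original argument takes from a companion paper: the critical orbit lands on a repelling cycle, and repelling cycles are dense in the filled Julia set. We also verify transversality by a congruence when $p=2q$ and $q$ is a power of two.

*MSC 2020:* 37F05, 37F10.

## 1. Introduction

Near a Misiurewicz parameter, the Mandelbrot set and the corresponding Julia set look alike under magnification. Tan Lei [12] proved this in 1990, using the theory developed by Douady and Hubbard [2]. Kawahira [4, 5] later shortened her proof by rescaling the iterates and applying Hurwitz's theorem.

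Siqueira [9] extended Tan Lei's theorem to the multivalued family $z^{p/q}+c$. His proof has two parts. The companion paper [10] uses sheaves of germs, an orbifold structure on the plane and homoclinic orbits to show that repelling cycles are dense in the filled Julia set. The paper [9] then verifies, through a sequence of lemmas, the hypotheses of an abstract similarity criterion of Tan Lei. The proof given here replaces both parts.

### 1.1. Overview

There are three steps.

1. We adjoin the roots $(z-s)^{1/p}$, where $s$ runs over the finitely many postcritical points in a large disk. On the universal cover of the resulting surface, the inverse branches become uniform contractions. Their fixed points give a dense set of repelling cycles.
2. Along the bounded critical orbit only one branch matters, so the filled Julia sets are exactly self-similar in a linearizing coordinate.
3. We rescale the parameter. One inclusion of the limit sets holds because the set of pairs $(c,z)$ with a bounded orbit is closed. The other is Hurwitz's theorem.

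### 1.2. Algebraic correspondences

An algebraic correspondence is a multivalued map defined by a polynomial equation in two variables. Bullett and Penrose [1] showed that a single correspondence can combine the dynamics of a quadratic map with that of the modular group. For the family considered here, holomorphic motions are studied in [11] and hyperbolicity in [8].

### 1.3. The unicritical family

Fix integers $p>q\ge1$, not necessarily coprime. Put $r=p/q$ and
$$\mathbf f_c(z)=\{y\in\mathbb C:\ (y-c)^q=z^p\}.$$
An *orbit* is a sequence with $x_{j+1}\in\mathbf f_c(x_j)$, and a *cycle* is a periodic orbit. The *filled Julia set* $K_c$ is the set of points that have a bounded orbit. The *Julia set* $J_c$ is the closure of the union of the repelling cycles. The *Multibrot set* is
$$M_{p,q}=\{c:0\in K_c\}=\{c:c\in K_c\}.$$

### 1.4. Asymptotic similarity in the dynamical plane

**Definition 1.1 (Misiurewicz point).** A parameter $a$ is a *Misiurewicz point* if $0$ has exactly one bounded orbit under $\mathbf f_a$, and this orbit is eventually periodic but not periodic. We write it as
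$$0\to a=z_0\to z_1\to\cdots\to z_\ell\to\cdots\to z_{\ell+n}=z_\ell\to\cdots,$$
with the preperiod $\ell$ and the period $n$ minimal.

We shall see that the cycle through $z_\ell$ is repelling. For $c$ near $a$, the points $z_j$ then move holomorphically to an orbit $z_j(c)$, which lands on a cycle with multiplier $\lambda(c)$. The following result is [9, Theorem 4.1]. Its full form is Theorem 5.1 below.

**Theorem A (Self-similarity of $K_c$).** *For $c$ near a Misiurewicz point, $K_c$ is asymptotically $\lambda(c)$-self-similar about every $z_j(c)$.*

### 1.5. The transversality condition

Let $g_c$ be the branch of $\mathbf f_c^{\ell}$ along $z_0\to\cdots\to z_\ell$, and let $h_c$ be the branch of $\mathbf f_c^n$ along the cycle (see §2.1). Put
$$w(c)=h_c(g_c(c))-g_c(c).$$
As in [9], the *transversality condition* at $a$ is $w'(a)\ne0$.

Siqueira proved this condition for $(p,q)=(4,2)$ and conjectured it in general. Mandap [6] proved it for coprime exponents and observed that his argument covers all $p\neq2q$.

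### 1.6. Asymptotic similarity between $M_{p,q}$ and $K_a$

The main theorem is [9, Theorem 5.2]. Its full form is Theorem 6.1 below.

**Theorem B (Similarity between Multibrot and Julia sets).** *Let $a$ be a Misiurewicz point with $w'(a)\neq0$. Then $K_a=J_a$ and $M_{p,q}$ are asymptotically $\lambda(a)$-self-similar about $a$, and their limit models differ by a nonzero complex factor.*

The next statement contains the case $(4,2)$ of [9].

**Theorem C (Quadratic correspondences).** *If $p=2q$ and $q$ is a power of $2$, then $w'(a)\ne0$ at every Misiurewicz point. Hence the conclusion of Theorem B holds at all of them.*

We do not settle transversality when $p=2q$ and $q$ is not a power of $2$.

**Remark (Sources).** The idea of lifting inverse branches to a hyperbolic cover comes from the work of Thurston and of Douady and Hubbard (see [2] and [7, §19]). Siqueira [10] applied it to this family. Our simplification is to use an explicit finite cover of a bounded disk. Lifting then amounts to extracting roots, the contraction is uniform everywhere, and the contraction principle replaces homoclinic orbits.

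The rescaling and the use of Hurwitz's theorem in §6 are due to Kawahira for polynomials. We make them local, since global iterates and an entire Poincaré function are not available here. Lemmas 2.1, 4.1 and 4.2 have counterparts in [9]. No result of [6], [9] or [10] is assumed.

## 2. Preliminaries

Write $\mathbb D_\rho=\{|z|<\rho\}$ and $\mathbb D=\mathbb D_1$. Call $R$ an *escaping radius* for $c$ if $R>|c|$ and $R^r\ge3R$. If $|z|\ge R$, every $y\in\mathbf f_c(z)$ then satisfies $|y|\ge|z|^r-R\ge2|z|$. So an orbit that leaves $\mathbb D_R$ never returns and is unbounded.

**Lemma 2.1.** *The set $\mathcal K=\{(c,z):z\in K_c\}$ is closed. If $x\notin K_c$ and $R$ is an escaping radius for $c$, then only finitely many points of $\mathbb D_R$ lie on orbits of $x$.*

*Proof.* Let $(c_k,x_k)\to(c,x)$, and suppose that $x_k$ has an orbit under $\mathbf f_{c_k}$ whose first $k$ terms lie in $\mathbb D_R$. A diagonal subsequence of these orbits converges to a bounded orbit of $x$ under $\mathbf f_c$. Since $R$ is an escaping radius for $c_k$ when $k$ is large, this proves that $\mathcal K$ is closed.

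Applied to a constant sequence, the same argument shows that if $x\notin K_c$, all orbits of $x$ leave $\mathbb D_R$ within a bounded number of steps. Each point has at most $q$ images, so the second claim follows. ∎

In particular, $K_c$ is compact and $M_{p,q}$ is closed.

### 2.1. Repelling cycles

Near a point $x\ne0$, the equation $\phi(z)^q=z^p$ has $q$ holomorphic solutions. They are locally univalent and take distinct values at $x$. Given $y\in\mathbf f_b(x)$, choose the solution with $\phi(x)=y-b$. We call $(c,z)\mapsto\phi(z)+c$ the *branch along* $x\to y$.

Composition gives a branch $H_c(z)\in\mathbf f_c^m(z)$ along any orbit $x_0\to\cdots\to x_m$ of $\mathbf f_b$ that avoids $0$. It is holomorphic near $(b,x_0)$ and locally univalent in $z$. If $x_m=x_0$, the number $H_b'(x_0)$ is the *multiplier* of the cycle. The cycle is *repelling* if $|H_b'(x_0)|>1$.

We use the uniformization theorem and the Schwarz–Pick lemma [7, §§1–2]. The latter says that a holomorphic map between hyperbolic Riemann surfaces does not increase the hyperbolic metric, and decreases it strictly at every point unless the map is a covering. We also need linearization with a parameter.

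**Theorem 2.1 (Kœnigs).** *Let $h_c(z)$ be holomorphic near $(a,x)$, with $h_a(x)=x$ and $|h_a'(x)|>1$. There are holomorphic functions $\lambda(c)$ near $a$ and $\psi_c(v)$ near $(a,0)$ such that*
$$\lambda(a)=h_a'(x),\qquad\psi_a(0)=x,\qquad\psi_c'(0)=1,\qquad h_c(\psi_c(v))=\psi_c(\lambda(c)v).$$

*Reference.* Apply [7, Theorem 8.2 and Remark 8.3] at the fixed point of $h_c$ given by the implicit function theorem.

### 2.2. Similarity

For a closed set $A$, put $[A]_\rho=(A\cap\overline{\mathbb D}_\rho)\cup\partial\mathbb D_\rho$. Following [12], we say that $A$ is *asymptotically $\lambda$-self-similar about $x\in A$ with limit model $B$* if, for some $\rho>0$,
$$[\lambda^k(A-x)]_\rho\longrightarrow[B]_\rho$$
in the Hausdorff metric.

For closed sets $A_k$ and $B$, the convergence $[A_k]_\rho\to[B]_\rho$ follows from two conditions:

- **(H1)** If points $v_k\in A_k$ converge along a subsequence to $v\in\mathbb D_\rho$, then $v\in B$.
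- **(H2)** Each point in some dense subset of $B\cap\mathbb D_\rho$ is the limit of a sequence $v_k\in A_k$.

Indeed, by compactness, (H1) places $[A_k]_\rho$ in any given neighborhood of $[B]_\rho$ for large $k$. The converse follows by applying (H2) to a finite net, since all the truncated sets contain $\partial\mathbb D_\rho$.

## 3. Density of repelling cycles

From now on $a$ is a Misiurewicz point. The uniqueness in Definition 1.1 gives
$$0\text{ lies on no cycle of }\mathbf f_a,\qquad\mathbf f_a(z_j)\cap K_a=\{z_{j+1}\}.\tag{3.1}$$
Hence no orbit of $a$ contains $0$. Since $0$ is the only preimage of $a$, it also follows that $\ell\ge1$.

Fix an escaping radius $R$ for $a$. Every preimage of a point of $\mathbb D_R$ lies in $\mathbb D_{R_0}$, where $R_0=(2R)^{1/r}<R$.

Let $S$ be the set of points of $\mathbb D_R$ that lie on some orbit of $a$. By (3.1), an orbit of $a$ either follows $(z_j)$ forever or passes through one of finitely many points outside $K_a$. So $S$ is finite, by Lemma 2.1. Moreover,
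$$a\in S,\qquad0\notin S,\qquad\mathbf f_a(S)\cap\mathbb D_R\subset S.$$

Define
$$X=\{(z,(y_s)_{s\in S}):\ z\in\mathbb D_R,\ \ y_s^p=z-s\text{ for all }s\in S\}.$$
This is a Riemann surface, with local coordinate $y_s$ above $s$ and $z$ elsewhere. It is connected, because a small loop around $s$ multiplies $y_s$ by $e^{2\pi i/p}$ and fixes the other roots. The projection $X\to\mathbb D_R$ is proper and onto. It is also bounded and nonconstant, so the universal cover of $X$ is $\mathbb D$.

Let $\pi:\mathbb D\to\mathbb D_R$ be the covering map followed by the projection. For $s\in S$, every zero of $\pi-s$ has order $p$. Let $d$ denote hyperbolic distance in $\mathbb D$.

**Lemma 3.1 (Contracting lifts).** *There is a constant $\kappa<1$ with the following property. Whenever $\pi(t')\in\mathbf f_a(\pi(t))$, there is a holomorphic map $G:\mathbb D\to\mathbb D$ which is $\kappa$-Lipschitz for $d$ and satisfies*
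$$G(t')=t,\qquad\pi(\tau)\in\mathbf f_a\big(\pi(G(\tau))\big)\quad\text{for all }\tau\in\mathbb D.$$

*Proof.* Write $\pi-a=\eta^p$ with $\eta$ holomorphic on $\mathbb D$. Since $\pi(t)^p=\eta(t')^{pq}$, there is a $p$th root of unity $\omega$ such that $\chi=\omega\eta^q$ satisfies $\chi(t')=\pi(t)$. The identity $\chi^p=(\pi-a)^q$ says that $\pi(\tau)\in\mathbf f_a(\chi(\tau))$ for all $\tau$. In particular $|\chi|<R_0$.

Suppose that $\chi(\tau)=s\in S$. Then $\pi(\tau)\in S$. As $s\neq0$, near $\tau$ the map $\pi$ equals $\chi$ followed by a univalent branch. So $\chi-s$ has a zero of order $p$ at $\tau$.

Therefore every $\chi-s$, $s\in S$, has a holomorphic $p$th root on $\mathbb D$. These roots define a map $\tilde\chi:\mathbb D\to X$ above $\chi$. Multiplying them by roots of unity, we arrange that $\tilde\chi(t')$ is the image of $t$ in $X$. Let $G$ be the lift of $\tilde\chi$ to the universal cover with $G(t')=t$. Then $\pi\circ G=\chi$, as required.

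For the contraction, fix $R_1\in(R_0,R)$ and let $X'$ be the part of $X$ above $\mathbb D_{R_1}$. By Schwarz–Pick, the ratio of the hyperbolic metric of $X$ to that of $X'$ (taken componentwise) is less than $1$ on $X'$. It is therefore at most some $\kappa<1$ on the compact part above $\overline{\mathbb D}_{R_0}$. This part contains $\tilde\chi(\mathbb D)$, and $\tilde\chi:\mathbb D\to X'$ does not increase hyperbolic length. The covering $\mathbb D\to X$ is a local isometry, so $G$ is $\kappa$-Lipschitz. ∎

**Theorem 3.1 (Density of repelling cycles).** *Every cycle of $\mathbf f_a$ is repelling, and periodic points are dense in $K_a$. Hence $J_a=K_a$.*

*Proof.* Let $(x_j)$ be a bounded orbit, and choose points $t_j\in\pi^{-1}(x_j)$. Composing $m$ maps from Lemma 3.1 gives a $\kappa^m$-Lipschitz holomorphic map $G_m:\mathbb D\to\mathbb D$ with
$$G_m(t_m)=t_0,\qquad\pi(\tau)\in\mathbf f_a^m\big(\pi(G_m(\tau))\big).$$

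Suppose first that the orbit is a cycle of period $m$, and take $t_m=t_0$. The cycle avoids $0$. If $H_c$ is the branch along it, then $\pi=H_a\circ\pi\circ G_m$ near $t_0$. Comparing leading Taylor coefficients gives
$$H_a'(x_0)\,G_m'(t_0)^{\nu}=1,$$
where $\nu$ is the local degree of $\pi$ at $t_0$. Since $|G_m'(t_0)|\le\kappa^m<1$, the cycle is repelling.

Now let $x_0$ be any point of $K_a$, and let $(x_j)$ be a bounded orbit of it. As $\pi$ is open and onto and $K_a$ is compact, we can choose all the $t_j$ in one compact set $L\subset\mathbb D$. The contraction $G_m$ has a fixed point $\tau_m$, and $\pi(\tau_m)$ is periodic. Finally,
$$d(\tau_m,t_0)\le\kappa^m d(\tau_m,t_m)\le\kappa^m\big(d(\tau_m,t_0)+\operatorname{diam}L\big).$$
Thus $\tau_m\to t_0$ and $\pi(\tau_m)\to x_0$. ∎

## 4. Transversality

Let $f_{j,c}$ be the branch along $z_{j-1}\to z_j$. Then
$$g_c=f_{\ell,c}\circ\cdots\circ f_{1,c},\qquad h_c=f_{\ell+n,c}\circ\cdots\circ f_{\ell+1,c}.$$

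**Lemma 4.1 (Local invariance).** *For $(c,z)$ near $(a,z_{j-1})$, we have $z\in K_c$ if and only if $f_{j,c}(z)\in K_c$.*

*Proof.* A point lies in $K_c$ exactly when one of its images does. By (3.1), the other $q-1$ branches take values outside $K_a$ at $(a,z_{j-1})$. Since $\mathcal K$ is closed, they take values outside $K_c$ at all nearby $(c,z)$. ∎

By Theorem 3.1, we may apply Theorem 2.1 to $h_c$ at $z_\ell$. This gives $\lambda(c)$ and $\psi_c$. We write $\lambda=\lambda(a)$.

Choose $\varepsilon>0$ and a neighborhood of $a$ so small that, for $c$ in this neighborhood:

- $|\lambda(c)|>1$;
- $\psi_c$ is univalent and the linearizing equation holds on a neighborhood of $\overline{\mathbb D}_\varepsilon$;
- $z\in K_c\iff h_c(z)\in K_c$ for $z\in\psi_c(\overline{\mathbb D}_\varepsilon)$.

The last property comes from Lemma 4.1. Define the compact set
$$\Lambda_c=\{v\in\overline{\mathbb D}_\varepsilon:\psi_c(v)\in K_c\}.$$
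The linearizing equation and induction on $k$ give
$$v\in\Lambda_c\iff\lambda(c)^kv\in\Lambda_c\qquad\text{whenever }k\ge0\text{ and }|\lambda(c)^kv|\le\varepsilon.\tag{4.1}$$

**Lemma 4.2.** *The function $u(c)=\psi_c^{-1}(g_c(c))$ is holomorphic near $a$ and vanishes at $a$. It satisfies $w'(a)=(\lambda-1)u'(a)$. For $c$ near $a$,*
$$c\in M_{p,q}\iff u(c)\in\Lambda_c.\tag{4.2}$$

*Proof.* The first claim holds because $g_a(a)=z_\ell=\psi_a(0)$. Since $\psi_c'(0)=1$,
$$w(c)=\psi_c(\lambda(c)u(c))-\psi_c(u(c))=(\lambda(c)-1)u(c)+O(|u(c)|^2),$$
which gives the derivative. By Lemma 4.1, $c\in K_c$ if and only if $g_c(c)\in K_c$, and this is (4.2). ∎

## 5. Self-similarity for the Julia set

Transport $\psi_c$ along the orbit. That is, define germs $\psi_{j,c}$ for $0\le j\le\ell+n$ by
$$\psi_{\ell,c}=\psi_c,\qquad\psi_{j,c}=f_{j,c}\circ\psi_{j-1,c}.$$
The points $z_j(c)=\psi_{j,c}(0)$ depend holomorphically on $c$. They form an orbit of $\mathbf f_c$ with $z_{\ell+n}(c)=z_\ell(c)$.

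**Theorem 5.1 (Self-similarity of $K_c$).** *For $c$ near $a$ and $0\le j\le\ell+n$, the set $K_c$ is asymptotically $\lambda(c)$-self-similar about $z_j(c)$, with limit model $B_j(c)=\psi_{j,c}'(0)\,\Lambda_c$.*

*Proof.* Fix $c$ and $j$, and fix $0<\rho<\varepsilon|\psi_{j,c}'(0)|$. The maps
$$T_k(v)=\lambda(c)^k\,\psi_{j,c}^{-1}\big(z_j(c)+\lambda(c)^{-k}v\big)$$
converge uniformly on $\mathbb D_\rho$ to $T(v)=v/\psi_{j,c}'(0)$. By Lemma 4.1 and (4.1), for large $k$ and $v\in\mathbb D_\rho$,
$$v\in\lambda(c)^k\big(K_c-z_j(c)\big)\iff T_k(v)\in\Lambda_c.$$
Condition (H1) holds because $\Lambda_c$ is closed. For (H2), let $v_*\in B_j(c)\cap\mathbb D_\rho$. Hurwitz's theorem gives points $v_k\to v_*$ with $T_k(v_k)=T(v_*)\in\Lambda_c$. ∎

In particular, the limit model of $K_a$ about $a$ is $B_0(a)=\Lambda_a/g_a'(a)$.

## 6. Self-similarity for the Multibrot set

**Theorem 6.1 (Similarity between Multibrot and Julia sets).** *Let $a$ be a Misiurewicz point with $w'(a)\ne0$. Then $J_a=K_a$ and $M_{p,q}$ are asymptotically $\lambda(a)$-self-similar about $a$. Their limit models are $B_0(a)$ and $\mu_aB_0(a)$ respectively, where*
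$$\mu_a=\frac{g_a'(a)}{u'(a)}=\frac{(\lambda(a)-1)\,g_a'(a)}{w'(a)}\neq0.$$

*Proof.* Theorems 3.1 and 5.1 give the claims about $J_a$ and $K_a$. By Lemma 4.2, $u'(a)\ne0$. Fix $0<\rho<\varepsilon/|u'(a)|$, and put
$$A_k=\lambda^k(M_{p,q}-a),\qquad B=\Lambda_a/u'(a)=\mu_aB_0(a).$$

For $v\in\mathbb D_\rho$, let $c_k=c_k(v)=a+\lambda^{-k}v$. Uniformly in $v$,
$$\lambda(c_k)^k\,u(c_k)=\big(1+O(|\lambda|^{-k})\big)^k\big(u'(a)v+O(|\lambda|^{-k})\big)\longrightarrow u'(a)v.$$
Hence, for large $k$, the left side lies in $\mathbb D_\varepsilon$, and the holomorphic functions
$$\zeta_k(v)=\psi_{c_k}\big(\lambda(c_k)^ku(c_k)\big)$$
converge uniformly on $\mathbb D_\rho$ to the univalent function $\zeta(v)=\psi_a(u'(a)v)$. By (4.2), (4.1) and the definition of $\Lambda_c$, for $v\in\mathbb D_\rho$ we have
$$v\in A_k\iff\big(c_k(v),\zeta_k(v)\big)\in\mathcal K,\qquad\qquad v\in B\iff\big(a,\zeta(v)\big)\in\mathcal K.\tag{6.1}$$

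Condition (H1) follows from (6.1), because $\mathcal K$ is closed.

For (H2), Theorem 3.1 shows that the points $v_*$ for which $\zeta(v_*)$ is periodic are dense in $B\cap\mathbb D_\rho$. Take such a point, and let $H_c$ be the branch along a cycle through $\zeta(v_*)$. Uniformly near $v_*$,
$$H_{c_k(v)}(\zeta_k(v))-\zeta_k(v)\longrightarrow H_a(\zeta(v))-\zeta(v).$$
The limit has a simple zero at $v_*$, since the cycle is repelling. By Hurwitz's theorem, the left side has zeros $v_k\to v_*$. Then $\zeta_k(v_k)$ is periodic under $\mathbf f_{c_k(v_k)}$, so it has a bounded orbit. By (6.1), $v_k\in A_k$. ∎

This proves Theorem B.

## 7. Proof of the transversality

Theorem B does not depend on this section. Arithmetic proofs of transversality go back to Gleason (see [2]) and Epstein [3]. Siqueira [9, §6] treats $(4,2)$ by a case analysis of $2$-adic valuations, and formula (7.1) below appears in [6, Proposition 3.2].

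*Proof of Theorem C.* Since $p=2q$, we have $z_{j+1}=a+\sigma_jz_j^2$ with $\sigma_j^q=1$. Define polynomials by
$$F_0(c)=c,\qquad F_{j+1}(c)=c+\sigma_jF_j(c)^2.$$
Then $F_j(a)=z_j$ and $w=F_{\ell+n}-F_\ell$. The coefficients of $w$ are algebraic integers, and its leading coefficient is a root of unity. So its root $a$ is an algebraic integer, and so are all the $z_j$.

The derivatives $D_j=F_j'(a)$ satisfy $D_{j+1}=1+2\sigma_jz_jD_j$. Thus $D_j=1+2e_j$, where $e_0=0$ and $e_{j+1}=\sigma_jz_jD_j$ are algebraic integers.

Put $i=\ell-1$ and $m=\ell+n-1$. Then $\sigma_mz_m^2=\sigma_iz_i^2=z_\ell-a\ne0$, so $\omega=z_m/z_i$ satisfies $\omega^{2q}=1$. Minimality of $\ell$ gives $\omega\ne1$. The recursion for $D_j$ yields
$$w'(a)=D_{m+1}-D_{i+1}=\frac{2(z_\ell-a)}{z_m}\,(D_m-\omega D_i).\tag{7.1}$$

Suppose that $w'(a)=0$. Then $\omega-1=2(e_m-\omega e_i)$. The order of $\omega$ is a power of $2$ greater than $1$, so some power of $\omega$ equals $-1$. Hence $\omega-1$ divides $2$ in the ring of algebraic integers, and $e_m-\omega e_i$ is a unit.

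Now reduce modulo a maximal ideal containing $2$. The residue field has characteristic $2$, so $\sigma_j\equiv\omega\equiv D_j\equiv1$. Therefore $e_j^2\equiv z_j-a$ for all $j\ge0$, and
$$(e_m-\omega e_i)^2\equiv e_m^2-e_i^2\equiv z_m-z_i=(\omega-1)z_i\equiv0.$$
This is impossible for a unit. ∎
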